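\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage{palatino}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^2}
\newcommand{\D}{\mathbb{D}}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\l}{\lambda}
\renewcommand{\O}{\Omega}
\renewcommand{\S}{\Sigma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Gaussian curvatures with zeros on the boundary]
{Gaussian curvatures with zeros on the boundary in the Neumann problem on subdomains of $\Sd$}
\author{Claude}
\date{Autonomous unpublished manuscript}
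\keywords{Prescribed Gaussian curvature, Neumann problem, Moser--Trudinger inequality, sign-changing potential.}
\subjclass[2020]{35J20, 58J32.}

\begin{document}

\begin{abstract}
We consider the equation
$$-\Delta u+2=2Ke^u$$
with Neumann condition on a domain $\S\subset\Sd$ of area larger than $2\pi$, where $K$ is smooth and somewhere positive. L\'opez-Soriano and Ruiz found a solution when $K$ has no zeros on $\partial\S$. For $|\S|<3\pi$ we allow an arbitrary zero set: there is a solution unless $\{K>0\}\cap\partial\S$ is a single arc. The bound $3\pi$ is sharp, but the result holds for all areas if the zeros on the boundary are simple. On every domain, every arc is a true exception. The main tool is a Moser--Trudinger inequality for the moments of $e^u$ about its concentration point.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the solvability of
\begin{equation}\label{ecua}
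\left\{\begin{array}{ll}
-\Delta u+2=2Ke^u \qquad & \text{in }\S,\\
\frac{\partial u}{\partial n}=0 & \text{on }\partial\S,
\end{array}\right.
\end{equation}
where $\S$ is a smooth domain of the round sphere $(\Sd,g_0)$, $n$ is the outer normal and $K\in C^\infty(\overline\S)$. A solution gives a conformal metric $e^ug_0$ with Gaussian curvature $K$, so \eqref{ecua} is a version with boundary of the problems of Nirenberg and Kazdan--Warner \cite{KW}.

Every solution satisfies $2\int_\S Ke^u=\rho:=2|\S|$. Hence the following condition is necessary:
\begin{enumerate}[label=(H1), ref=(H1)]
\item\label{H1} $K$ is positive somewhere in $\S$.
\end{enumerate}
Up to additive constants, the solutions are the critical points of $I_\rho$, where
$$I_\l(u)=\frac12\int_\S|\nabla u|^2-\l\log\int_\S Ke^u$$
is defined on
$$X=\Big\{u\in H^1(\S):\ \int_\S u=0,\ \int_\S Ke^u>0\Big\}.$$

Chang and Yang \cite{CY} proved that \ref{H1} is also sufficient if $|\S|<2\pi$. For the critical area $2\pi$ see \cite{CY} and the recent paper \cite{LLLZ}. Throughout we assume
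$$2\pi<|\S|<4\pi.$$
In this range Guo and Hu \cite{GH} solved \eqref{ecua} when $K<0$ on $\partial\S$, and Wang \cite{W} treated the case of a disconnected boundary on which $K>0$. L\'opez-Soriano and Ruiz \cite{LR} covered both cases by proving existence under \ref{H1} and
\begin{enumerate}[label=(Q), ref=(Q)]
\item\label{Q} $K$ has no zeros on $\partial\S$.
\end{enumerate}

Since then, the Neumann mean field equation with a positive potential has been studied on general surfaces, see \cite{LSY,AHW}. Sign-changing potentials on closed surfaces are considered in \cite{DL,DLR,Wu}, under the assumption that $\nabla K\neq0$ on $\{K=0\}$. There, as here, existence depends on the topology of a positivity set. We know of no general existence theorem for \eqref{ecua} in our range which allows $K$ to vanish on $\partial\S$. Note that \ref{Q} is not generic, since it forbids any change of sign along a boundary curve.

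Our aim is to find the condition that should replace \ref{Q}. By an \emph{arc} we mean a subset of $\partial\S$ homeomorphic to $\R$. The condition is:
\begin{enumerate}[label=(H2), ref=(H2)]
\item\label{H2} the set $\O^+:=\{p\in\partial\S:\ K(p)>0\}$ is not an arc.
\end{enumerate}
Thus $\O^+$ may be empty, disconnected, or a whole boundary curve. A zero of $K|_{\partial\S}$ is called \emph{simple} if the tangential derivative of $K$ does not vanish there, and \emph{multiple} otherwise.

\begin{theorem}\label{main}
Assume \ref{H1} and \ref{H2}. Then \eqref{ecua} has a solution in each of the following cases:
\begin{enumerate}[label=\rm(\roman*)]
\item $2\pi<|\S|<3\pi$;
\item $2\pi<|\S|<4\pi$ and all zeros of $K|_{\partial\S}$ are simple or, more generally, $\partial K/\partial n\geq0$ on a neighborhood in $\partial\S$ of the set of multiple zeros.
\end{enumerate}
\end{theorem}

Case (ii) contains the theorem of \cite{LR}. In case (i) no regularity of the zero set of $K$ is required, either in $\S$ or on $\partial\S$.

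Above $3\pi$ the normal derivative changes the relevant set near multiple zeros. For $|\S|>3\pi$, writing $t^-=\max\{-t,0\}$, put
$$\gamma=\frac{|\S|-2\pi}{|\S|-3\pi}>2,\qquad
\O_\e=\Big\{p\in\partial\S:\ K+\e\Big[\Big(\frac{\partial K}{\partial n}\Big)^-\Big]^\gamma>0\Big\},$$
and $E=\{p\in\partial\S:\ K<0,\ \partial K/\partial n<0\}$. Let $m(q),\nu(q)\in\{0,1,\dots,\infty\}$ be the orders of vanishing at $q$, along $\partial\S$, of $K$ and of $\partial K/\partial n$. We use the nonresonance condition
\begin{enumerate}[label=(H3), ref=(H3)]
\item\label{H3} at every zero $q\in\overline E$ of $K$ one has $m(q)<\infty$ and $m(q)\neq\gamma\,\nu(q)$.
\end{enumerate}
It holds if $K\geq0$ on $\partial\S$. It also holds if all boundary zeros have order at most two, or if they have finite order and $|\S|/\pi$ is irrational. As we shall see, it makes the topology of $\O_\e$ independent of $\e$ for small $\e>0$.

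\begin{theorem}\label{main2}
Let $3\pi<|\S|<4\pi$ and assume \ref{H1} and \ref{H3}. If $\O_\e$ is not an arc for small $\e>0$, then \eqref{ecua} has a solution.
\end{theorem}

The next result shows that \ref{H2} and the value $3\pi$ are sharp on every domain.

\begin{theorem}\label{non}
Let $2\pi<|\S|<4\pi$. Each of the following requirements is met by some smooth $K$ satisfying \ref{H1} for which \eqref{ecua} has no solution:
\begin{enumerate}[label=\rm(\alph*)]
\item $K\geq0$ and $\O^+$ is any given arc;
\item $K\geq0$ and $K=0$ on $\partial\S$, provided that $|\S|\geq3\pi$;
\item $K|_{\partial\S}$ is any given smooth function whose zeros are simple and whose positivity set is an arc.
\end{enumerate}
\end{theorem}

Theorems \ref{main} and \ref{non} immediately give three characterizations.

\begin{corollary}
Let $2\pi<|\S|<4\pi$, and consider only smooth $K$ satisfying \ref{H1}.
\begin{enumerate}[label=\rm(\arabic*)]
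\item Let $k\in C^\infty(\partial\S)$ have only simple zeros. Then \eqref{ecua} is solvable for all $K$ with $K|_{\partial\S}=k$ if and only if $\{k>0\}$ is not an arc.
\item Let $|\S|<3\pi$ and let $\O\subset\partial\S$ be any open set. Then \eqref{ecua} is solvable for all $K$ with $\O^+=\O$ if and only if $\O$ is not an arc.
\item Problem \eqref{ecua} is solvable for all $K$ with $K\leq0$ on $\partial\S$ if and only if $|\S|<3\pi$.
\end{enumerate}
\end{corollary}

Our min-max scheme is that of \cite{DJLW,W,LR}, combined with Struwe's monotonicity trick \cite{St}. From \cite{LR} we also take the idea of using the energy bound to prove compactness. It is shown there that unbounded sequences with energy bounded from above concentrate at a boundary point. If $K$ vanishes at that point, this information is too weak: it does not even bound $\int|K|e^{u}/\int Ke^{u}$, and the usual quantization theorems do not apply.

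We prove instead that, along such sequences and for suitable $\xi_n\in\partial\S$,
$$\int_\S\dist(\cdot,\xi_n)^\alpha e^{u_n}=o\Big(\int_\S Ke^{u_n}\Big)\qquad\text{if }\ \frac{|\S|}{\pi}-2<\alpha\leq2.$$
We may therefore replace $K$ by its Taylor polynomial at $\xi_n$, of degree zero if $|\S|<3\pi$ and of degree one in general. Compactness then follows from two Pohozaev identities. The estimate comes from applying the inequality of Chen and Li \cite{CL} at every dyadic scale. Scale-invariant improvements of the Moser--Trudinger inequality were introduced, for singular Liouville equations, by Malchiodi and Ruiz \cite{MR}; see also \cite{BaM}.

Section 2 contains the moment inequality and the Pohozaev identity. The existence theorems are proved in Section 3, and Theorem \ref{non} in Section 4.

\section{Notations and preliminary results}

We set
$$s=\frac{\rho}{2\pi}-2=\frac{|\S|}{\pi}-2\in(0,2).$$
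Thus $|\S|<3\pi$ means $s<1$, and $\gamma=s/(s-1)$ for $s>1$. We write $\|u\|^2=\int_\S|\nabla u|^2$, and $\overline u$ is the mean of $u$.

Each boundary curve has a collar conformal to a flat cylinder. After scaling, we have coordinates $z=x+iy$ on it, with $x\in\R/\ell\mathbb Z$, $\ell>10$, $0\leq y\leq10$, in which the curve is $\{y=0\}$ and $g_0=e^\varphi|dz|^2$. We extend $\varphi$ smoothly to $\overline\S$ and put $g=e^{-\varphi}g_0$. The distance $\dist$ and the balls $B(p,r)\subset\overline\S$ refer to $g$. In particular, $B(p,r)$ is a Euclidean half-disk if $p\in\partial\S$ and $r\leq2$. In Sections 2 and 3, integrals over subsets of $\S$ refer to $g_0$. On $\partial\S$ we define
$$k(x)=K(x,0),\qquad h(x)=\partial_yK(x,0)=-e^{\varphi/2}\frac{\partial K}{\partial n}.$$

We use Moser's inequality \cite{Mo} in the form
\begin{equation}\label{MT}
\log\int_\O e^v\leq\frac1{16\pi}\int_\O|\nabla v|^2+C_\O,\qquad v\in H^1_0(\O).
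\end{equation}
It holds on bounded plane domains and hence, by stereographic projection, for $\O=\S$. We also use that $u\mapsto e^u$ takes weakly convergent sequences of $H^1(\S)$ to strongly convergent sequences of $L^p(\S)$, for all $p<\infty$.

The first lemma is a variant of the Chen--Li inequality \cite{CL}; compare \cite[Section 2]{LR}. Let $\D_r^+=\{|z|<r,\ y>0\}$, with the Euclidean metric.

\begin{lemma}\label{ChLi}
For every $\e>0$ there is $C$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item If $v\in H^1(\S)$ and $\overline v=0$, then for some $q\in\partial\S$
$$\log\int_{\S\setminus B(q,1/2)}e^v\leq\Big(\frac1{16\pi}+\e\Big)\int_\S|\nabla v|^2+C.$$
\item If $v\in H^1(\D_2^+)$ has mean zero on the semicircle $|z|=2$, then for some $q\in[-1,1]$
$$\log\int_{\D_1^+\cap\{|z-q|\geq1/2\}}e^v\leq\Big(\frac1{16\pi}+\e\Big)\int_{\D_2^+}|\nabla v|^2+C.$$
\end{enumerate}
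\end{lemma}

\begin{proof}
We treat both cases together. Let $D$ be the Dirichlet integral of $v$, which we may assume positive, and let $w=(v-T\sqrt D)^+$. By the Poincar\'e--Sobolev inequality,
$$\int w^2\leq\frac1{T^2D}\int v^4\leq\frac{C}{T^2}D.$$
Given a cutoff function $0\le\chi\le1$, we can therefore fix $T$ so that
$\int|\nabla(\chi w)|^2\leq\int_{\supp\chi}|\nabla v|^2+\e D$. Since $v\leq w+\e D+C$, applying \eqref{MT} to $\chi w$ gives
\begin{equation}\label{loc}
\log\int_{\{\chi=1\}}e^v\leq\kappa\int_{\supp\chi}|\nabla v|^2+2\e D+C.
\end{equation}
Here $\kappa=\frac1{16\pi}$ if $\chi$ is supported in the interior. By even reflection, $\kappa=\frac1{8\pi}$ if $\chi$ is supported in a half-disk centered on $\{y=0\}$.

Cover $\S$ (respectively $\D_1^+$) by a compact subset of the interior and finitely many half-disks $B(q_i,1/8)$, with $q_i\in\partial\S$ (respectively $q_i\in[-1,1]$). The integral over the compact set is estimated by \eqref{loc}. Let $q$ be a point $q_i$ for which $\int_{B(q_i,1/8)}e^v$ is largest.

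If $B(q_i,1/8)\not\subset B(q,1/2)$, then $B(q_i,1/6)$ and $B(q,1/6)$ are disjoint, so one of them carries Dirichlet energy at most $D/2$. By \eqref{loc} and the choice of $q$,
$$\log\int_{B(q_i,1/8)}e^v\leq\Big(\frac1{16\pi}+2\e\Big)D+C.$$
We add up these integrals and rename $\e$.
\end{proof}

We now iterate the lemma to obtain our main tool.

\begin{proposition}\label{moment}
Let $0<\alpha\leq2$ and $0<\l<2\pi(2+\alpha)$. There is $C$ such that, for all $u\in H^1(\S)$ with $\overline u=0$,
$$\min_{p\in\partial\S}\ \log\int_\S\dist(\cdot,p)^\alpha e^u\leq\frac1{2\l}\int_\S|\nabla u|^2+C.$$
\end{proposition}

\begin{proof}
Choose $\beta\in(0,\alpha)$ and $\e>0$ with $\frac1{4\pi(2+\beta)}+2\e\leq\frac1{2\l}$. Note that $\frac1{16\pi}\le\frac1{4\pi(2+\beta)}$.

For $p\in\partial\S$ and $r\leq1$, let $u_{p,r}$ be the Euclidean mean of $u$ on the semicircle of center $p$ and radius $r$. The trace inequality gives $|u_{p,1}|\leq C\|u\|$. Integrating along rays and using the Cauchy--Schwarz and Young inequalities, we get
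\begin{equation}\label{mean}
\begin{aligned}
u_{p,r}&\leq C\|u\|+\Big(\frac1\pi\log\frac1r\int_{\S\setminus B(p,r)}|\nabla u|^2\Big)^{1/2}\\
&\leq(2+\beta)\log\frac1r+\frac1{4\pi(2+\beta)}\int_{\S\setminus B(p,r)}|\nabla u|^2+\e\|u\|^2+C.
\end{aligned}
\end{equation}

Put $r_j=2^{-j}$. Let $p_1$ be given by Lemma \ref{ChLi}(a), and set $S_0=\S\setminus B(p_1,r_1)$. Once $p_j$ is defined, apply Lemma \ref{ChLi}(b) to $u(p_j+r_jz)-u_{p_j,2r_j}$. We obtain $p_{j+1}\in\partial\S$, with $\dist(p_j,p_{j+1})\leq r_j$, such that $S_j=B(p_j,r_j)\setminus B(p_{j+1},r_{j+1})$ satisfies
$$\log\int_{S_j}e^u\leq2\log r_j+u_{p_j,2r_j}+\Big(\frac1{16\pi}+\e\Big)\int_{B(p_j,2r_j)}|\nabla u|^2+C.$$
The last integral and the one in \eqref{mean} are taken over complementary sets. Hence
$$\int_{S_j}e^u\leq Cr_j^{-\beta}\exp\Big(\frac{\|u\|^2}{2\l}\Big),$$
with $C$ independent of $j$. This bound also holds for $j=0$.

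The points $p_j$ converge to some $p\in\partial\S$. The sets $S_j$ cover $\S$, and $\dist(\cdot,p)\leq Cr_j$ on $S_j$. Since $\sum_jr_j^{\alpha-\beta}<\infty$, the result follows.
\end{proof}

The point $p$ need not depend continuously on $u$, so we replace it by a barycenter. Fix a smooth map $\iota:\overline\S\to\R^3$ which, for $y\leq2$, sends $(x,y)$ to the point $(x,0)$ of $\partial\S\subset\R^3$. Let $\Pi$ be the nearest point projection onto $\partial\S$, defined on a tubular neighborhood in $\R^3$. Put
$$P(u)=\frac{\int_\S\iota\,e^u}{\int_\S e^u},\qquad\Phi=\Pi\circ P.$$
The map $\Phi$ is continuous where it is defined.

\begin{proposition}\label{conc}
Let $\l_n\to\rho$ and $u_n\in X$, with $I_{\l_n}(u_n)\leq C$ and $\|u_n\|\to\infty$. Then $\xi_n=\Phi(u_n)$ is defined for large $n$. Put
$$f_n=\frac{e^{u_n}}{\int_\S Ke^{u_n}},\quad d_n=\dist(\cdot,\xi_n),\quad A_n=\int_\S f_n,\quad B_n=\int_{B(\xi_n,1)}yf_n.$$
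Then $A_n\geq1/\max K$ and, for every $\alpha\in[1,2]$ with $\alpha>s$,
\begin{equation}\label{mom}
\int_\S d_n^\alpha f_n\to0,\qquad0\leq B_n\leq\int_\S d_nf_n=o\big(A_n^{1-1/\alpha}\big).
\end{equation}
Moreover, uniformly for $F$ in bounded subsets of $C^2(\overline\S)$,
\begin{equation}\label{taylor}
\int_\S Ff_n=F(\xi_n)A_n+\partial_yF(\xi_n)B_n+o(1).
\end{equation}
In particular, taking $F=K$,
\begin{equation}\label{one}
k(\xi_n)A_n+h(\xi_n)B_n\to1.
\end{equation}
\end{proposition}

\begin{proof}
The bound on $A_n$ follows from $\int Kf_n=1$. The energy bound gives $\log\int Ke^{u_n}\geq\frac1{2\l_n}\|u_n\|^2-C$. Proposition \ref{moment}, with $\rho<\l<2\pi(2+\alpha)$, then yields $p_n\in\partial\S$ such that $\int\dist(\cdot,p_n)^\alpha f_n\to0$. By Jensen's inequality,
$$A_n|P(u_n)-p_n|^\alpha\leq C\int_\S\dist(\cdot,p_n)^\alpha f_n\to0.$$
So $\xi_n$ is defined and $A_n\dist(\xi_n,p_n)^\alpha\to0$. This proves the first part of \eqref{mom}. The second follows from H\"older's inequality.

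Center the coordinates at $\xi_n$. Taylor's formula and \eqref{mom} with $\alpha=2$ give \eqref{taylor} with the additional term $\partial_xF(\xi_n)\int_{B(\xi_n,1)}xf_n$. Apply this to $F=(\iota-\xi_n)\cdot\partial_x\iota(\xi_n)$. Here $\int Ff_n=0$, because $P(u_n)-\xi_n$ is normal to $\partial\S$ at $\xi_n$. Also $F(\xi_n)=\partial_yF(\xi_n)=0$ and $\partial_xF(\xi_n)=e^{\varphi(\xi_n)}$. Therefore $\int_{B(\xi_n,1)}xf_n\to0$, and \eqref{taylor} follows.
\end{proof}

We finish with the Pohozaev identity, in a form adapted to the Neumann problem. Let $G(z,w)$ be the Neumann Green function of $(\S,g_0)$ with mean zero. It is symmetric, and smooth off the diagonal. For $z,w$ in a coordinate rectangle of a collar, reflection gives
$$G(z,w)=-\frac1{2\pi}\log\big(|z-w||z-\overline w|\big)+H(z,w),$$
where $H$ is smooth and satisfies the Neumann condition in each variable. In interior isothermal charts, $G+\frac1{2\pi}\log|z-w|$ is smooth.

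For a smooth vector field $V$ tangent to $\partial\S$, put $W_V=V_zG+V_wG$, where the subscript indicates the variable on which $V$ acts. If we regard $V$ as a complex function, then in a rectangle as above
\begin{equation}\label{W}
W_V=-\frac1{2\pi}\operatorname{Re}\bigg[\frac{V(z)-V(w)}{z-w}+\frac{V(z)-\overline{V(w)}}{z-\overline w}\bigg]+V_zH+V_wH.
\end{equation}
In interior charts the second quotient is absent. As $V$ is real on $\{y=0\}$, we have $|W_V|\leq C\|V\|_{C^1}$ on $\S\times\S$. The bracket equals $2$ where $V$ is the dilation $z=x\partial_x+y\partial_y$, and it vanishes where $V=\partial_x$.

\begin{lemma}
Let $dA$ and $\dv$ be the area element and the divergence of either $g_0$ or $g$. Let $u,Q$ be smooth, put $\mu=Qe^udA$, and assume $u-\overline u=\int G(\cdot,w)\,d\mu(w)$. Then
\begin{equation}\label{poho}
\int_\S(VQ)e^u\,dA=-\int_\S\dv V\,d\mu-\frac12\iint_{\S\times\S}W_V\,d\mu\,d\mu.
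\end{equation}
\end{lemma}

\begin{proof}
Expand $\int\dv(Qe^uV)\,dA=0$ and symmetrize $\int Vu\,d\mu=\iint V_zG\,d\mu\,d\mu$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}

We first define sets $U_0\subset U\subset\partial\S$, with $U$ open, which describe the low sublevels of the energy.

In Theorem \ref{main}(i) we take $U=U_0=\O^+$.

In Theorem \ref{main}(ii), let $\mathcal O$ be an open neighborhood of the multiple zeros on which $h\leq0$. The zeros of $k$ outside $\mathcal O$ are simple and form a compact set, so there are finitely many. We put $U_0=\O^+$, and obtain $U$ by adding a short open interval around each of them. This only prolongs some components of $\O^+$, without joining or closing up any of them.

In Theorem \ref{main2} we take $U=\O_\e$, with $\e$ small, and
$$U_0=\O_\e\setminus E=\{k>0\}\cup\{k=0,\ h>0\}.$$
The rest of $U$ is $\{p\in E:\Lambda(p)<\e\}$, where $\Lambda=|K|/|\partial K/\partial n|^\gamma$. By \ref{H3}, $k$ has finitely many zeros $q$ in $\overline E$, and away from them $\Lambda$ has a positive lower bound. If $m(q)<\gamma\nu(q)$, then $\Lambda\to\infty$ at $q$. If $m(q)>\gamma\nu(q)$, then near $q$ the set $E$ consists of one or two intervals ending at $q$. On them $\Lambda$ is a positive smooth function times $|x-q|^{m-\gamma\nu}$, so it decreases monotonically to zero as $x\to q$. Thus $U\setminus U_0$ consists of finitely many short intervals ending at such points $q$, and the topology of $\O_\e$ does not depend on the small number $\e$.

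In all three cases $U$ contains $\O^+$, $U$ is not an arc, and any closed curve contained in $U$ lies in $U_0$.

\begin{lemma}\label{test}
Let $L>0$ and let $U'$ be a component of $U$. There is $u\in X$ with $I_\rho(u)<-L$ and $\Phi(u)\in U'$. If $U'$ is a closed curve, there is a continuous map $\Psi:U'\to\{I_\rho<-L\}$ such that $\Phi\circ\Psi$ is homotopic to the identity of $U'$.
\end{lemma}

\begin{proof}
For $p\in\partial\S$ and small $t>0$ let
$$\psi=\psi_{p,t}=-(2+s)\log\big(t^2+\min\{\dist(\cdot,p),1\}^2\big).$$
All the estimates below are uniform in $p$. A direct computation gives $\overline\psi=O(1)$ and $\frac12\|\psi\|^2=\rho(2+s)\log\frac1t+O(1)$. The function $(1+|z|^2)^{-2-s}$ is even in $x$ and has finite second moments. Hence, for smooth $F$,
$$\int_\S Fe^\psi=t^{-2-2s}\big[c_0(Fe^\varphi)(p)+c_1t\,\partial_y(Fe^\varphi)(p)+O(t^2)\big],$$
where $c_0,c_1>0$ depend only on $s$. Taking $F=1$ and $F=\iota-p$, we find $\dist(\Phi(\psi),p)=O(t^2)$. Taking $F=K$, we find $\int Ke^\psi=t^{-2-2s}e^{\varphi(p)}\Theta$, with
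$$\Theta=(c_0+O(t))k(p)+c_1th(p)+O(t^2).$$
Whenever $\Theta>0$, it follows that $\psi-\overline\psi\in X$ and
$$I_\rho(\psi-\overline\psi)=-\rho\log(t^{-s}\Theta)+O(1).$$

Let $p$ range over a compact subset of $U_0$. For small $t$ we have $\Theta\geq c>0$ in Theorem \ref{main}, and $\Theta\geq ct$ in Theorem \ref{main2}, where $s>1$. So $t^{-s}\Theta\to\infty$ uniformly as $t\to0$. This proves the lemma when $U'$ meets $U_0$, with $\Psi(p)=\psi_{p,t}-\overline{\psi_{p,t}}$.

Otherwise we are in Theorem \ref{main2}, and $U'\subset E$ is an interval ending at a zero $q$ with $m>\gamma\nu\geq2\nu$. Let $p\to q$ in $U'$ and choose $t=4c_0|k(p)|/(c_1h(p))$. Then $t=O(|p-q|)$ and $t=o(h(p))$. Eventually, therefore, $\Phi(\psi)\in U'$ and $\Theta\geq c_1th(p)/2$, so that
$$t^{-s}\Theta\geq c\big(h(p)^\gamma/|k(p)|\big)^{s-1}\to\infty.$$
This completes the proof.
\end{proof}

Conversely, functions of low energy have their barycenter in $U$.

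\begin{proposition}\label{low}
There are $L_0,\delta>0$ such that $\Phi(u)$ is defined and belongs to $U$ whenever $u\in X$, $|\l-\rho|<\delta$ and $I_\l(u)\leq-L_0$. If $U=\emptyset$, all sublevels of $I_\rho$ are bounded.
\end{proposition}

\begin{proof}
The functionals $I_\l$ are bounded from below on bounded sets, uniformly for $\l$ near $\rho$. So both claims follow if we show that $\xi_n\in U$ for large $n$, for every sequence as in Proposition \ref{conc}.

Suppose that, along a subsequence, $\xi_n\notin U$ and $\xi_n\to q$. Then $k(\xi_n)\leq0$, and \eqref{one} gives
\begin{equation}\label{out}
h(\xi_n)B_n\geq\tfrac12+|k(\xi_n)|A_n.
\end{equation}
If $s<1$ this is impossible, since $B_n\to0$ by \eqref{mom} with $\alpha=1$.

Let $s\geq1$ and $\alpha\in(s,2]$. By \eqref{out} we have $h(\xi_n)>0$. The right side of \eqref{out} is at least $\frac12(|k(\xi_n)|A_n)^{1-1/\alpha}$, so \eqref{mom} implies
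\begin{equation}\label{kh}
|k(\xi_n)|=o\big(h(\xi_n)^{\alpha/(\alpha-1)}\big).
\end{equation}
In particular $k(q)=0$.

In Theorem \ref{main}(ii), $h(\xi_n)>0$ forces $q\notin\mathcal O$. Hence $q\in U$, a contradiction. In Theorem \ref{main2}, the conditions $\xi_n\notin U_0$ and $h(\xi_n)>0$ force $\xi_n\in E$. By \eqref{kh}, $m(q)\geq\frac\alpha{\alpha-1}\nu(q)$. Letting $\alpha\downarrow s$ and using \ref{H3}, we get $m(q)>\gamma\nu(q)$. Then $\Lambda(\xi_n)\to0$, so $\xi_n\in U$, again a contradiction.
\end{proof}

If $U=\emptyset$, a minimizing sequence for $I_\rho$ is bounded, and $\int Ke^u$ stays away from zero along it. A weak limit lies in $X$ and is a minimizer, which proves both theorems in this case. From now on $U\neq\emptyset$.

\begin{proposition}\label{ae}
There are $\l_n\to\rho$ and critical points $u_n\in X$ of $I_{\l_n}$ with $I_{\l_n}(u_n)\leq C$.
\end{proposition}

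\begin{proof}
Since $U$ is not an arc, it is either disconnected or a closed curve. Let $\mathbb B$ be $[-1,1]$ in the first case and the closed unit disk in the second. Lemma \ref{test} gives a continuous $\Psi:\partial\mathbb B\to X$ such that $I_\rho\circ\Psi<-L_0-1$ and $\Phi\circ\Psi$ has no continuous extension $\mathbb B\to U$. After reducing $\delta$, we have $I_\l\circ\Psi<-L_0-1$ for $|\l-\rho|<\delta$.

Let $\mathcal F$ be the set of continuous extensions $\eta:\mathbb B\to X$ of $\Psi$. It is not empty: as in \cite{LR}, fix $v\in X$ and take $\log(te^{\Psi}+(1-t)e^v)$, $t\in[0,1]$, minus its mean. Put
$$J_\l=\frac{I_\l}{\l},\qquad c(\l)=\inf_{\eta\in\mathcal F}\max_{\mathbb B}J_\l\circ\eta.$$
By Proposition \ref{low}, $c(\l)\geq-L_0/\l>\max J_\l\circ\Psi$. Moreover $c$ is nonincreasing, hence differentiable almost everywhere.

We recall the argument of \cite{St}. Let $c$ be differentiable at $\l$, and let $\l_j=\l-\delta_j$ with $\delta_j\downarrow0$. Choose $\eta_j\in\mathcal F$ with
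$$J_\l\circ\eta_j\leq J_{\l_j}\circ\eta_j\leq c(\l_j)+\delta_j\leq c(\l)+C\delta_j.$$
If $u\in\eta_j(\mathbb B)$ and $J_\l(u)\geq c(\l)-\delta_j$, then
$$\frac{\delta_j}{2\l\l_j}\|u\|^2=J_{\l_j}(u)-J_\l(u)\leq(C+1)\delta_j.$$
So $\|u\|\leq M$, with $M$ independent of $j$.

It follows that $J_\l$ has a Palais--Smale sequence at level $c(\l)$ in $\{\|u\|\leq M+1\}$. Otherwise a truncated gradient flow would deform $\eta_j$, for large $j$, into an element of $\mathcal F$ on which $J_\l<c(\l)$. This flow stays in $X$, because the sublevels of $J_\l$ are closed in $H^1(\S)$.

Along a bounded Palais--Smale sequence, $\int Ke^u$ stays away from zero. By the compactness of $u\mapsto e^u$, a subsequence converges to a critical point at level $c(\l)$. We now let $\l\to\rho$ through points of differentiability of $c$.
\end{proof}

It remains to prove compactness.

\begin{proposition}\label{comp}
Assume {\rm(i)} or {\rm(ii)} of Theorem \ref{main}, or else $|\S|>3\pi$ and \ref{H3}. Let $\l_n\to\rho$, and let $u_n\in X$ be critical points of $I_{\l_n}$ with $I_{\l_n}(u_n)\leq C$. Then a subsequence converges to a critical point of $I_\rho$.
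\end{proposition}

\begin{proof}
As above, it suffices to show that $u_n$ is bounded. Suppose that $\|u_n\|\to\infty$, and use the notation of Proposition \ref{conc}. The functions $u_n$ are smooth and $u_n=\int G\,d\mu_n$, where $\mu_n=\l_nKf_n\,dA_{g_0}$ is a signed measure with $\mu_n(\S)=\l_n$.

By \eqref{mom} with $\alpha=2$ we have $B_n\le\int d_nf_n=o(A_n^{1/2})$. Then \eqref{one} gives $|k(\xi_n)|\leq CA_n^{-1/2}$. Since $|K|\leq|k(\xi_n)|+Cd_n$, we obtain
\begin{equation}\label{first}
\int_\S d_n\,d|\mu_n|\leq CA_n^{-1/2}\int_\S d_nf_n+C\int_\S d_n^2f_n\to0.
\end{equation}

Center the coordinates at $\xi_n$. Fix a cutoff $\chi$, equal to $1$ on $[0,1/2]$ and supported in $[0,1)$. Let $V$ be either $\chi(|z|)z$ or $\chi(|z|)\partial_x$, and write $W=W_V$. By \eqref{W}, $W$ is bounded, and it is smooth where at least one of its arguments lies in $B(\xi_n,1/4)$. All bounds are uniform in $n$. Consequently
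\begin{gather*}
|W(z,\xi_n)-W(\xi_n,\xi_n)|\leq Cd_n(z),\\
|W(z,w)-W(z,\xi_n)-W(\xi_n,w)+W(\xi_n,\xi_n)|\leq Cd_n(z)d_n(w).
\end{gather*}
By \eqref{first}, identity \eqref{poho} becomes
$$\int_\S(VK)f_n=-\dv V(\xi_n)-\frac{\l_n}2W(\xi_n,\xi_n)+o(1).$$
We evaluate the left side with \eqref{taylor}. For the dilation we have $\dv V(\xi_n)=2$ and $W(\xi_n,\xi_n)=-1/\pi$. Together with \eqref{one}, this gives
\begin{equation}\label{dil}
h(\xi_n)B_n\to s,\qquad k(\xi_n)A_n\to1-s.
\end{equation}
For the translation we get
\begin{equation}\label{tra}
k'(\xi_n)A_n+h'(\xi_n)B_n=O(1).
\end{equation}

If $s<1$, then $B_n\to0$ by \eqref{mom}, which contradicts \eqref{dil}.

Let $s\geq1$. By \eqref{dil}, $h(\xi_n)>0$ and $B_n\geq c>0$. As $B_n^2=o(A_n)$, we have $A_n\to\infty$ and $B_n/A_n\to0$. Pass to a subsequence with $\xi_n\to q$. Then \eqref{dil} and \eqref{tra} show that $k(q)=k'(q)=0$. Since $h(\xi_n)>0$, this is excluded by (ii).

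Finally, assume $s>1$ and \ref{H3}. Now \eqref{dil} gives $k(\xi_n)<0$, so $\xi_n\in E$ and $m=m(q)$ is finite. It also gives $k(\xi_n)/h(\xi_n)\to0$, so $\nu=\nu(q)<m$. Let $t_n\neq0$ be the coordinate of $\xi_n$ measured from $q$. Then
$$\frac{t_nk'(\xi_n)}{k(\xi_n)}\to m,\qquad\frac{t_nh'(\xi_n)}{h(\xi_n)}\to\nu.$$
Multiplying \eqref{tra} by $t_n$ and using \eqref{dil}, we find $m(1-s)+\nu s=0$. That is, $m=\gamma\nu$, contrary to \ref{H3}.
\end{proof}

Propositions \ref{ae} and \ref{comp} give a critical point of $I_\rho$. Adding a constant to it, we obtain a solution of \eqref{ecua}. This proves Theorems \ref{main} and \ref{main2}.

\section{Proof of Theorem \ref{non}}

In this section integrals and divergences refer to the metric $g$, while $\overline u$ keeps its meaning. With $Q=2e^\varphi K$, problem \eqref{ecua} reads
\begin{equation}\label{flat}
-\Delta_gu+2e^\varphi=Qe^u\ \text{ in }\S,\qquad\frac{\partial u}{\partial n}=0\ \text{ on }\partial\S.
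\end{equation}
For a solution $u$, the measure $\mu=Qe^udA_g$ satisfies $\mu(\S)=\rho$ and \eqref{poho}. We write the given arc (any arc, in case (b)) as $\Gamma=\{|x|<a,\ y=0\}$, with $0<a\leq\ell/2$.

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
Let $R=\{|x|<a,\ 0\leq y<1\}$. Choose a smooth $\ell$-periodic function $f$ such that $f(x)=x$ near $0$ and $xf(x)\geq cx^2(a^2-x^2)$ for $|x|<a$, with $c>0$. Let $V$ be a field tangent to $\partial\S$ and equal to $f(x)\partial_x+y\partial_y$ on $R$. By \eqref{W} and the boundedness of $W_V$, for $z,w\in R$ we have
$$\dv V=2+O(|z|^2),\qquad W_V=-\frac1\pi+\kappa\operatorname{Re}(z+w)+O(|z|^2+|w|^2).$$
Here $\kappa=\partial_xH(0,0)$, and we have used $\partial_yH(0,0)=0$.

Let $j=0$ in case (a) and $j=1$ in case (b), so that $j\leq s$. Define
$$Q=y^j\exp\Big(-\kappa\rho x-\frac{Mx^2}{a^2-x^2}-\frac{My^2}{1-y^2}\Big)\ \text{ in }R,\qquad Q=0\ \text{ elsewhere}.$$
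This function is smooth and has the required signs. It satisfies
$$VQ\leq\big(j-\kappa\rho x+(C-cM)|z|^2\big)Q,$$
with constants independent of $M$. If \eqref{flat} has a solution, then $\mu\geq0$, and the right side of \eqref{poho} equals
$$\rho s-\kappa\rho\int_Rx\,d\mu+O\Big(\int_R|z|^2d\mu\Big).$$
Hence $0\leq\rho(s-j)\leq(C-cM)\int_R|z|^2d\mu$, which is false for large $M$.
\end{proof}

In case (c) the measure $\mu$ changes sign, and we need a priori estimates for all solutions, whatever their energy. Now $a<\ell/2$, and the given function $k$ is negative on $\partial\S\setminus\overline\Gamma$.

Fix $\delta\in(0,1/3)$ with $a+3\delta<\ell/2$, and let
$$R_i=\{|x|<a+i\delta,\ 0\leq y<i\delta\},\qquad i=1,2,3.$$
Let $V$ be the field $z$ multiplied by a nonnegative cutoff which equals $1$ on $R_2$ and is supported in $R_3$. Let $\omega\in C^\infty(\overline\S)$ be positive in $\S$ and equal to $y$ for $y\leq1$ in all the collars.

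\begin{lemma}\label{apriori}
Let $u$ solve \eqref{flat}, where $Q\leq0$ outside $R_1$, and put $L=1+\|u-\overline u\|_{L^1}$. Then, with $C$ independent of $Q$ and $u$,
\begin{gather}
\Big|\int_\S\zeta\,d\mu\Big|\leq CL\|\zeta\|_{C^2}\quad\text{whenever }\frac{\partial\zeta}{\partial n}=0\text{ on }\partial\S,\label{dual}\\
|\mu|(\S\setminus R_2)\leq CL,\qquad\Big|\int_\S(VQ)e^u\Big|\leq CL^2.\label{quad}
\end{gather}
If moreover $Q\geq-C_0$ and $\int_\S\omega e^u\leq C_0L^2$, then $L$ is bounded in terms of $C_0$.
\end{lemma}

\begin{proof}
Testing \eqref{flat} with $\zeta$ gives \eqref{dual}. Now fix a cutoff $0\le\zeta\le1$ which satisfies the Neumann condition, equals $1$ on $R_1$ and is supported in $R_2$. The measure $\mu'=(1-\zeta)\mu$ is nonpositive, so $|\mu'|(\S)\leq CL$ by \eqref{dual}. This proves the first part of \eqref{quad}. Since $\dv V=2$ on $R_2$, it also gives $|\int\dv V\,d\mu|\leq CL$.

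By \eqref{W}, $\zeta(z)W_V(z,w)$ is smooth on $\overline\S\times\overline\S$. It satisfies the Neumann condition in $z$, because $x\partial_x+y\partial_y$ preserves that condition. By \eqref{dual}, the function $F(w)=\int\zeta(z)W_V(z,w)\,d\mu(z)$ has $\|F\|_{C^2}\leq CL$. By the symmetry of $W_V$, the function $\zeta F$ satisfies the Neumann condition as well. So each term on the right of
$$\iint W_V\,d\mu\,d\mu=\int\zeta F\,d\mu+2\int F\,d\mu'+\iint W_V\,d\mu'\,d\mu'$$
is $O(L^2)$. Now \eqref{poho} completes the proof of \eqref{quad}.

For the last claim we control $u^-$ by Kato's inequality, as in \cite[Section 3]{DLR}. Let $\eta$ be smooth and convex, with $\eta(t)=t^-$ for $|t|\geq1$. Then
$$\Delta_g\eta(u)\geq|\eta'(u)|(Qe^u-2e^\varphi)\geq-C.$$
Since $\int\Delta_g\eta(u)=0$, the function $\Delta_g\eta(u)$ is bounded in $L^1$. By Green's formula, so is $\eta(u)-\overline{\eta(u)}$. From $u=u^+-\eta(u)+O(1)$ we get $L\leq C(1+\int u^+)$. As $\log\omega$ is integrable, Jensen's inequality applied to $u^++\log\omega$ gives
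$$\int_\S u^+\leq C+C\log\Big(1+\int_\S\omega e^u\Big).$$
Thus $L\leq C+C\log L$, and $L$ is bounded.
\end{proof}

\begin{lemma}\label{atom}
Let $u_n$ solve \eqref{flat} with $Q=Q_n$, and suppose that $\mu_n\weakto\mu$ and $|\mu_n|\weakto\sigma$ as finite measures on $\overline\S$. Let $p\in\overline\S$ and $\tau=\mu(\{p\})$. Put $V_r=\chi(|z|/r)z$ in a conformal chart centered at $p$ (the collar chart if $p\in\partial\S$), where $\chi\geq0$ is as in Proposition \ref{comp}. Then
$$\lim_{r\to0}\limsup_{n\to\infty}\Big|\int_\S(V_rQ_n)e^{u_n}-2\tau\Big(\frac\tau{\tau_p}-1\Big)\Big|=0,$$
where $\tau_p=4\pi$ if $p\in\partial\S$ and $\tau_p=8\pi$ otherwise.
\end{lemma}

\begin{proof}
The functions $\dv V_r$ and $W_{V_r}$ are bounded uniformly in $r$. When their arguments lie in $B(p,cr)$, for a small fixed $c$, they equal $2+O(r)$ and $-4/\tau_p+O(r)$, respectively. When an argument lies outside $B(p,\sqrt r)$, they are $O(\sqrt r)$. Finally, the $\sigma$-measure of $\overline{B(p,\sqrt r)}\setminus\{p\}$ tends to zero with $r$. The claim follows from \eqref{poho}.
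\end{proof}

\begin{proof}[Proof of {\rm(c)}]
\emph{Step 1: an example with the right signs.} Let $\phi\in C^\infty(\overline\S)$ be equal to $a^2-x^2$ on $R_3$ and negative on $\partial\S\setminus\overline\Gamma$. Put
$$Q_n=q_n-\omega,\qquad q_n=\e_n\sinh(n\phi),$$
with $\e_n>0$ so small that $|q_n|\leq1/n$. The compact set $\{\phi\geq0\}\setminus R_1$ does not meet $\partial\S$. So, for large $n$, we have $Q_n<-\omega/2$ outside $R_1$. In $R_3$,
\begin{equation}\label{sign}
-(x\partial_x+y\partial_y)Q_n=y+2nx^2\e_n\cosh(n\phi)\geq y+2nx^2|q_n|.
\end{equation}

We claim that \eqref{flat} has no solution for $Q=Q_n$ if $n$ is large. Suppose there are solutions $u_n$ along a subsequence. By \eqref{quad} and \eqref{sign},
$$\int_\S\omega e^{u_n}+n\int_{R_2}x^2|q_n|e^{u_n}+|\mu_n|(\S\setminus R_2)\leq CL_n^2.$$
Lemma \ref{apriori} then shows that $L_n$ is bounded. In $R_2$ we have $Q_n^-\leq\omega+a^{-2}x^2|q_n|$. Hence $\mu_n^-$ has bounded mass, and so has $\mu_n^+$, because $\mu_n(\S)=\rho$. We may thus assume that $\mu_n\weakto\mu$ and that $|\mu_n|$ converges.

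The measure $\mu_n^+$ lives in $R_1\cap\{y\leq1/n\}$, and $\int x^2d\mu_n^+\leq C/n$. Therefore $\mu\leq0$ away from the point $z=0$, and $\tau=\mu(\{0\})\geq\rho>4\pi$. On the other hand $V_rQ_n\leq0$ by \eqref{sign}, so Lemma \ref{atom} gives $\tau\leq4\pi$. This contradiction proves the claim. We fix a large $n$ and write $Q_*=Q_n$.

\smallskip
\emph{Step 2: adjusting the boundary values.} On $\partial\S$ the functions $Q_*$ and $k$ have the same signs and the same simple zeros. Hence $2e^\varphi k=Q_*e^{b}$ for some $b\in C^\infty(\partial\S)$. Choose smooth functions $0\leq\theta_j(y)\leq1$, equal to $1$ near $0$ and supported in $[0,1/j]$, with $|y\theta_j'|\leq1/j$. Slowly varying functions of $\log y$ will do. Then
$$\widetilde Q_j=Q_*\exp\big(\theta_j(y)b(x)\big)$$
has the prescribed boundary values. Suppose that \eqref{flat} has a solution $u_j$ for each $Q=\widetilde Q_j$.

The zero set $Z$ of $Q_*$ is a compact subset of $R_1\setminus\{0\}$, and $VQ_*<0$ on $Z$ by \eqref{sign}. Since $|V(\theta_jb)|\leq C$, we have $|V\widetilde Q_j|\leq C$ everywhere and $V\widetilde Q_j\leq-c<0$ on a fixed neighborhood $N$ of $Z$.

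Choose a smooth $\zeta$ satisfying the Neumann condition, with $\zeta Q_*\geq0$ and $|\zeta|=1$ outside $N$. Then \eqref{dual} gives $\int_{\S\setminus N}e^{u_j}\leq CL_j$, and in turn \eqref{quad} gives $\int_Ne^{u_j}\leq CL_j^2$. By Lemma \ref{apriori},
\begin{equation}\label{vol}
\int_\S e^{u_j}\leq C.
\end{equation}

Along a subsequence, $\mu_j\weakto\mu$, $|\mu_j|\weakto\sigma$, and $u_j-\overline{u}_j\to v=\int G\,d\mu$ in $L^1$ and almost everywhere. From $|\widetilde Q_j|\leq C|Q_*|$ and \eqref{vol} we get $\sigma(Z)=0$. So, near an atom $p$ of $\sigma$, all the $\mu_j$ have the sign of $Q_*(p)$, and $\mu(\{p\})\neq0$. Since $|V_r\widetilde Q_j|\leq C(r+1/j)$ for small $r$ and large $j$, Lemma \ref{atom} and \eqref{vol} give $\mu(\{p\})=\tau_p$. In particular, $\sigma$ has finitely many atoms, and $\mu\geq0$ near each of them.

Away from the atoms, $e^{u_j-\overline{u}_j}$ is locally bounded in $L^2$. This is the estimate of Brezis and Merle \cite{BM}: on a ball of $|\mu_j|$-measure at most $1$, apply Jensen's inequality in Green's formula, using $|G|\leq\frac1\pi|\log\dist|+C$.

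Suppose that $\sigma$ has no atoms. Then $\overline{u}_j$ is bounded above by \eqref{vol}, and bounded below because $\mu_j(\S)=\rho$. Thus $u_j$ is bounded in $H^2(\S)$. As $\widetilde Q_j\to Q_*$ boundedly and almost everywhere, a limit of $u_j$ solves \eqref{flat} with $Q=Q_*$. This contradicts Step 1.

Suppose instead that $\sigma$ has an atom $p$. Then $v\geq-4\log\dist(\cdot,p)-C$ near $p$, so $\int e^v=\infty$. Fatou's lemma and \eqref{vol} force $\overline{u}_j\to-\infty$. Hence $\mu$ is carried by the atoms, and $\rho=\mu(\overline\S)$ is a multiple of $4\pi$, which is false.

So \eqref{flat} has no solution for some $\widetilde Q_j$, and $K=\frac12e^{-\varphi}\widetilde Q_j$ is the required function.
\end{proof}

\begin{remark}
Some functions with multiple boundary zeros are not covered when $|\S|\geq3\pi$. For $|\S|=3\pi$ we treat such zeros only under the sign condition of Theorem \ref{main}(ii), and Theorem \ref{non}(b) shows that some condition is needed. For $|\S|>3\pi$ we do not know to what extent \ref{H3} can be weakened.
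\end{remark}

\end{document}
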